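\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent\parbox{\textwidth}{(\thetbox) \emph{#1}}\par\medskip}

\newcommand{\bw}{\mathsf{bw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{Bandwidth Is FPT-Approximable Only in Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em $d$-dimensional layout} of a graph $G$ places the vertices at distinct points of $\Z^d$, and the {\em $d$-dimensional bandwidth} $\bw_d(G)$ is the least possible $\ell_\infty$-length of a longest edge. For $d=1$, Chudnovsky, Lokshtanov and Nevo [2026] proved that this parameter is FPT-approximable, and that it can only be large if it is large on a subtree.

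We show that both statements fail for every $d\geq 2$. For every constant $K$ it is \textsf{NP}-hard to distinguish $\bw_d(G)=1$ from $\bw_d(G)>K$. Unless \textsf{NP} has quasi-polynomial time algorithms, one cannot efficiently distinguish $\bw_d(G)=1$ even from $\bw_d(G)>(\log n)^{1/d-\varepsilon}$. For $d=2$, where the problem is to minimize the longest wire in a grid layout, this holds for planar graphs of maximum degree three. Hence the polylogarithmic approximation ratio of Vempala [FOCS 1998] is best possible up to its exponent. We also prove, unconditionally, that there are graphs of arbitrarily large $\bw_d$ in which every $K_t$-minor-free subgraph has bounded $\bw_d$. The proofs give a dichotomy for all vertex-transitive host graphs of polynomial growth: a subtree theorem holds if and only if the growth is linear, and, assuming $\textsf{P}\neq\textsf{NP}$, the same is true of FPT-approximability.
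\end{abstract}

\section{Introduction}

A {\em $d$-dimensional layout} of a graph $G$ on $n$ vertices is an injective map $f:V(G)\rightarrow \Z^d$. Its {\em bandwidth} is the largest value of $\|f(u)-f(v)\|_\infty$ over the edges $uv$, and $\bw_d(G)$ is the smallest bandwidth of such a layout. Thus $\bw_1$ is the classical bandwidth, and $\bw_2(G)\leq 1$ says that $G$ is a subgraph of the king's graph, the strong product of two infinite paths.

For $d=2$ this is the problem of minimizing the longest wire on a chip, studied since the 1980s~\cite{BL84,BC87,Chung88}. Bhatt and Cosmadakis~\cite{BC87} proved that it is \textsf{NP}-hard to recognize subgraphs of the square grid, and Biedl, Eppstein and Ueckerdt~\cite{BEU23} did the same for the king's graph. This excludes approximation ratios below $2$, and we know of no stronger published lower bound. On the algorithmic side, Vempala~\cite{Vem98}, building on work of Feige~\cite{Fei00}, gave a randomized $O(\log^{3.5}n)$-approximation for $d=2$ and a polylogarithmic approximation for every fixed $d$.

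Much more is known for $d=1$. Dubey, Feige and Unger~\cite{DFU11} ruled out every constant approximation ratio. Their hard instances necessarily have large bandwidth, because $\bw_1(G)\leq k$ can be decided in time $n^{O(k)}$~\cite{Sax80}. Recently Chudnovsky, Lokshtanov and Nevo~\cite{CLN26}, extending a result for trees~\cite{DL14}, proved that $\bw_1$ is {\em FPT-approximable}: for some functions $g$ and $g'$, one can distinguish $\bw_1(G)\leq k$ from $\bw_1(G)>g(k)$ in time $g'(k)n^{O(1)}$.

The corresponding question in the plane is very concrete. If a graph has a layout in which all wires have unit length, can we find a layout in which all wires have bounded length? Our main result shows that we cannot, in any dimension above one.

\begin{theorem}\label{thm:main}
For every $d\geq 2$ there are a constant $C$ and an algorithm that takes as input a $3$-CNF formula $\varphi$ of size $m$ and an integer $K\geq 2$, runs in time $(mK)^{CK^d}$, and outputs a connected graph $G$ of maximum degree at most $3$ such that
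\begin{itemize}\setlength{\itemsep}{-2pt}
\item if $\varphi$ is satisfiable then $\bw_d(G)=1$, and
\item if $\varphi$ is not satisfiable then $\bw_d(G)>K$.
\end{itemize}
When $d=2$ the graph $G$ is planar.
\end{theorem}

\begin{corollary}\label{cor:hardness}
Let $d\geq2$. Suppose that a polynomial time algorithm finds a layout of bandwidth at most $\alpha(n)$ for every $n$-vertex graph $G$ with $\bw_d(G)=1$.
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item[(i)] If $\alpha$ is bounded then $\mathsf{P}=\mathsf{NP}$.
\item[(ii)] If $\alpha(n)=(\log n)^{1/d-\varepsilon}$ with $\varepsilon>0$, then $\mathsf{NP}\subseteq\mathsf{DTIME}(2^{(\log n)^{O(1)}})$.
\item[(iii)] If $\alpha(n)=o\big((\log n/\log\log n)^{1/d}\big)$ then $\mathsf{NP}\subseteq\bigcap_{\delta>0}\mathsf{DTIME}(2^{n^\delta})$.
\end{enumerate}
It suffices that the algorithm works on graphs of maximum degree at most $3$, and for $d=2$ on the planar ones among them.
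\end{corollary}

Changing the norm on $\Z^d$ affects only constant factors. Requiring the layout to be a bijection onto a cube does not help either, since we may add isolated vertices. Part (ii), with the assumption extended to randomized algorithms, shows that the polylogarithmic form of Vempala's ratio is unavoidable. We do not determine the optimal exponent.

The algorithm of~\cite{CLN26} comes with a structure theorem. Answering a question of Chung and Seymour~\cite{CS89}, it shows that every graph of very large bandwidth has a subtree of large bandwidth. In higher dimensions one would expect to need richer obstructions, such as planar graphs. This suggests the following generous version of their question.

\smallskip
\noindent{\bf Problem 1.} {\em Let $d\geq 2$. Is there a $t$ such that $\bw_d(G)$ is bounded by a function of the largest value of $\bw_d$ on a $K_t$-minor-free subgraph of $G$?}
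\smallskip

The answer is no.

\begin{theorem}\label{thm:noObstructions}
For every $d\geq 2$ there is a constant $C$ with the following property. For all $t$ and $K$ there is a graph $G$ such that $\bw_d(G)>K$, while $\bw_d(G')\leq C$ for every $K_t$-minor-free subgraph $G'$ of $G$.
\end{theorem}

Unless $\mathsf{NP}=\mathsf{coNP}$, no other recognizable family of obstructions works either. Indeed, suppose that $\mathcal{O}$ is a graph class in \textsf{NP}, that its members have $\bw_d\geq2$, and that every graph with $\bw_d>K$ has a subgraph in $\mathcal{O}$. By Theorem~\ref{thm:main}, such subgraphs are short certificates of unsatisfiability.

Our arguments are not special to grids. Call a graph $H$ a {\em host} if it is infinite, connected, locally finite, vertex-transitive and of polynomial growth. Its balls of radius $r$ then have $\Theta(r^d)$ vertices for an integer $d\geq1$, the {\em degree of growth}. In Section~\ref{sec:prelims} we define the bandwidth $\bw_H(G)$ of $G$ in $H$. When $H$ is the $d$-dimensional grid, it agrees with $\bw_d(G)$ up to a constant factor. The theorem of~\cite{CLN26} turns out to cover the only hosts for which such a theorem is possible.

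\begin{theorem}\label{thm:dichotomy}
Let $H$ be a host with degree of growth $d$.
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item[(i)] If $d=1$ then $\bw_H$ is FPT-approximable, and $\bw_H(G)$ is bounded by a function of the largest value of $\bw_H$ on a subtree of $G$.
\item[(ii)] If $d\geq2$ then there is a constant $C$ such that, for all $t$ and all $K\geq C$, it is \textsf{NP}-hard to distinguish $\bw_H(G)\leq C$ from $\bw_H(G)>K$, and there is a graph with $\bw_H>K$ all of whose $K_t$-minor-free subgraphs have $\bw_H\leq C$.
\end{enumerate}
\end{theorem}

Part (i) is a reformulation of~\cite{CLN26}. The new statement is part (ii).

\subsection{Proof Outline.}

We describe the case $d=2$. As in~\cite{CLN26}, we allow a few vertices to share a position, and look for maps that lengthen no edge by much. Such a map can fold and distort a large piece of the grid. For topological reasons, however, the image of the piece must still cover a large disk, up to rounding. On the other hand, no point of the plane can be covered by many disjoint pieces, since too many vertices would then lie near it. We construct a graph in which, if $\varphi$ is unsatisfiable, some point must be covered by $k$ disjoint pieces. This forces bandwidth $\Omega(\sqrt{k})$.

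The graph is built on one huge piece of the grid, the {\em frame}. Inside the frame we mark a nested family of balls, the {\em sites}, with $k$ levels. A small site is {\em buried} if its image is covered by another part of its parent site, or by something attached to the parent. It is enough to show that every site has a buried child. We can then descend through buried children and collect a new covering piece at each level.

The children fill their parent quite densely, except for some reserved balls called {\em pockets}. To the parent we attach further pieces of the grid, the {\em beads}, joined to one another by long paths called {\em ties}. Beads are much larger than children. A bead that does not bury a child must therefore lie over a pocket, and this pocket must be large enough to hold it. Thus beads make discrete choices, and ties force the choices of neighboring beads to be close together.

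We arrange the pockets in trails that connect a constant number of terminals. There are several kinds of trails, at very different scales. A string of beads made for one kind cannot use the finer trails, because its beads are too large. It cannot use the coarser trails, because its ties are too short. Consequently the two ends of the string lie at terminals that are joined by a trail of the right kind. Constraints of this form can express $3$-coloring.

The main difficulty is that the frame itself may be folded, bringing pockets from different trails together. We prove that the image of a site contains a large disk in which every smaller disk is covered by a {\em single small piece} of the site. If a distant part of the site reaches the same place, then a child in that part is buried, and we are done. Otherwise the map is essentially injective over the large disk, and we can read off a solution from the positions of the beads.

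If $\varphi$ is satisfiable then every bead can be put in a pocket. The children avoid the pockets, so nothing accumulates from level to level. The ties have negligible volume, and random translations make them overlap only boundedly. This step needs $d\geq2$. Finally, the ratio between consecutive levels is polynomial in $m$ and $k$, so the graph has size $(mk)^{O(k)}$.

\paragraph{Comparison with Earlier Work.}
Gaining a little at each of many nested scales is the idea behind the Cantor combs of Chung and Seymour~\cite{CS89}, the gap amplification of Dubey, Feige and Unger~\cite{DFU11}, and the constructions of Burago and Kleiner~\cite{BK98} and McMullen~\cite{McM98}. Bonk and Kleiner~\cite{BoK02} and Dymond, Kalu\v{z}a and Kopeck\'a~\cite{DKK18} showed that a Lipschitz regular map between Euclidean spaces of equal dimension is bi-Lipschitz on some ball. Our treatment of folds is a discrete relative of their argument that a failure of injectivity produces an extra sheet. We need bounds that are polynomial in the stretch, and obtain them by a projection in the style of Federer and Fleming~\cite{FF60}. Matou\v{s}ek and Sidiropoulos~\cite{MS10} used topology to prove hardness for low distortion embeddings into $\mathbb{R}^d$. In their setting distances cannot contract, so folds do not occur.

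\paragraph{Overview of the Paper.}
Section~\ref{sec:prelims} contains definitions and the known results that we use. Section~\ref{sec:covering} proves the topological lemma. Section~\ref{sec:networks} introduces the constraint problem that we encode, and Section~\ref{sec:construction} constructs the graph. We bound its bandwidth from above in Section~\ref{sec:upper} and from below in Section~\ref{sec:lower}. Section~\ref{sec:one} converts bounded bandwidth to bandwidth one. Section~\ref{sec:proofs} assembles the proofs, and Section~\ref{sec:conclusion} lists open problems.

\section{Notation, Definitions, and Preliminary Results}\label{sec:prelims}

We write $x\lesssim y$ or $x=O(y)$ if $x\leq Cy$ for a constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Constants may depend on the host, and from Section~\ref{sec:construction} onwards also on a fixed integer $q$.

\paragraph{Embeddings and Hosts.}
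We use the terminology of~\cite{CLN26}. An {\em embedding} of $G$ into $H$ is any map $f:V(G)\rightarrow V(H)$. Its {\em stretch} $\sigma$ is the largest distance between the images of two adjacent vertices, and its {\em congestion} $\kappa$ is the largest size of a set $f^{-1}(y)$. Embeddings of bounded stretch and congestion are the regular maps of Benjamini, Schramm and Tim\'ar~\cite{BST12}. For a host $H$ with degree of growth $d$, we define $\bw_H(G)$ to be the minimum of $\max(1,\sigma)\cdot\kappa^{1/d}$ over all embeddings of $G$ into $H$.

\begin{lemma}\label{lem:invariance}
If $H$ and $H'$ are quasi-isometric hosts then $\bw_H\asymp\bw_{H'}$. If $H$ is the $d$-dimensional grid then $\bw_H\asymp\max(1,\bw_d)$.
\end{lemma}

\begin{proof}
Quasi-isometric hosts have the same degree of growth, and each has an embedding of bounded stretch and congestion into the other. Composing with this embedding multiplies stretch and congestion by at most a constant. For the second statement, a layout is an embedding of congestion $1$. Conversely, an embedding becomes a layout of bandwidth at most $(\sigma+1)\lceil\kappa^{1/d}\rceil$ when each grid point is replaced by a cube with $\lceil\kappa^{1/d}\rceil$ points on a side.
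\end{proof}

\begin{theorem}[\cite{CLN26}]\label{thm:CLN}
Given $G$ and $k$, one can find in time $2^{O(9^k)}n^{O(1)}$ either a subtree $T$ of $G$ with $\bw_1(T)\geq k$, or a one-dimensional layout of $G$ of bandwidth at most $(10^{85}k^{28})^{4^k}$.
\end{theorem}

\paragraph{Nilpotent Groups.}
By the theorems of Gromov~\cite{Gro81} and Trofimov~\cite{Tro85}, every host is quasi-isometric to a Cayley graph of a finitely generated torsion-free nilpotent group $\Gamma$. We fix $\Gamma$ and a finite generating set, the standard one when $\Gamma=\Z^d$, and we identify $\Gamma$ with its Cayley graph. We write $e$ for the identity, $\dist$ for the graph distance, and $B(x,r)$ for the closed ball of radius $r$. Left translations preserve $\dist$.

A reader interested only in grids may skip to Theorem~\ref{thm:lebesgue}, taking $\Gamma=\Z^d$, $X=\mathbb{R}^d$, $s=1$, $h=d$, $I=[-1,1]^d$ and $\delta_R(x)=Rx$. In that case $\rho$ is a multiple of the Euclidean metric, $a$ and $z$ are two standard basis vectors, and the next three statements are immediate.

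\begin{theorem}[see \cite{Rag72,Seg83,Bas72,Gui73,Bre14}]\label{thm:nilpotent}
Let $s$ be the nilpotency class of $\Gamma$.
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item[(a)] There is an integer $d$ such that $|B(e,r)|\asymp r^d$ for $r\geq1$. We have $d=1$ if and only if $\Gamma\cong\Z$.
\item[(b)] $\Gamma$ is isomorphic to a group of unitriangular integer matrices. It is also a discrete cocompact subgroup of a simply connected nilpotent Lie group $X$ of class $s$. The exponential map identifies $X$ with its Lie algebra, which is spanned by $\Gamma$, and the product is given by the Baker--Campbell--Hausdorff polynomial. A left-invariant Riemannian metric $\rho$ on $X$ satisfies $\rho\asymp\dist$ on $\Gamma$.
\item[(c)] Let $X=X_1\supset\dots\supset X_{s+1}=0$ be the lower central series, and write $X_i=V_i\oplus X_{i+1}$. Let $\|\cdot\|$ be the maximum norm for a basis made up of bases of the $V_i$. Put $N(x)=\max_i\|x_i\|^{1/i}$, where $x_i$ is the component of $x$ in $V_i$. Then $\rho(e,x)+1\asymp N(x)+1$.
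\end{enumerate}
\end{theorem}

From now on we assume that $d\geq2$. We scale $\rho$ so that every point of $X$ is within distance $1$ of $\Gamma$. Let $h=\dim X$, let $I=\{x:\|x\|\leq1\}$, and let $\delta_R$ be the linear map that multiplies $V_i$ by $R^i$. Then $\delta_R(I)=\{x:N(x)\leq R\}$ is an $h$-dimensional box. By part (c), for $R\geq1$ this box has $\rho$-diameter $O(R)$, and for a suitable constant $C$ the interior of $\delta_{CR}(I)$ contains the $\rho$-ball of radius $R$ around $e$.

\begin{lemma}\label{lem:chart}
For all $R\geq1$ and $u,v\in I$,
$$R\|u-v\|\;\lesssim\;\rho(\delta_Ru,\delta_Rv)+1\;\lesssim\;R\|u-v\|^{1/s}+1.$$
\end{lemma}

\begin{proof}
Define $u*v=\delta_R^{-1}(\delta_Ru\cdot\delta_Rv)$. Since $[V_i,V_j]\subseteq X_{i+j}$, this group law is a polynomial map of bounded degree whose coefficients are bounded uniformly in $R\geq1$. It is therefore uniformly Lipschitz on bounded sets. Put $w=(-u)*v$. Comparing $(-u)*v$ with $(-u)*u=0$, and $u*w=v$ with $u*0=u$, gives $\|w\|\asymp\|u-v\|$. Now $\rho(\delta_Ru,\delta_Rv)+1=\rho(e,\delta_Rw)+1\asymp R\cdot N(w)+1$, and $\|w\|\lesssim N(w)\lesssim\|w\|^{1/s}$.
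\end{proof}

\begin{lemma}\label{lem:plane}
There are $a,z\in\Gamma$, with $z$ central, such that $\dist(e,a^\xi z^\eta)\asymp|\xi|+|\eta|^{1/s}$ for all integers $\xi,\eta$. Furthermore, for $r\geq1$ the ball $B(e,r)$ contains $\Omega(r^2)$ central elements.
\end{lemma}

\begin{proof}
If $s=1$ then $\Gamma\cong\Z^d$, and we take two basis vectors. Let $s\geq2$. Take $a\in\Gamma$ with $a_1\neq0$, and take $z\neq e$ in the last non-trivial term of the lower central series of $\Gamma$, so that $z\in V_s$. Then $a^\xi z^\eta=\xi a+\eta z$, and $N(\xi a+\eta z)\asymp|\xi|+|\eta|^{1/s}$. Theorem~\ref{thm:nilpotent}(c) gives the estimate; the additive terms can be dropped because the two sides are both zero or both at least $1$. In particular $B(e,r)$ contains $\Omega(r^s)$ powers of $z$.
\end{proof}

\paragraph{Covering Dimension.}
We need two classical facts, the second of which is Lebesgue's covering theorem.

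\begin{theorem}[see \cite{HW41}]\label{thm:lebesgue}
A compact polyhedron of dimension $h-1$ has finite open covers by sets of arbitrarily small diameter in which no point lies in more than $h$ sets. If no point lies in more than $h$ sets of a finite open cover of an $h$-dimensional box, then one of the sets meets two opposite faces.
\end{theorem}

\section{Covering Balls}\label{sec:covering}

Let $1\leq\sigma\leq k$ and $U\subseteq\Gamma$. A map $f:U\rightarrow\Gamma$ is {\em $(\sigma,k)$-regular} if $\dist(f(u),f(v))\leq\sigma\dist(u,v)$ for all $u,v\in U$, and no point has more than $k$ preimages. We say that a subset $Z$ of the domain {\em covers} a set $Y\subseteq\Gamma$ if every point of $Y$ is within distance $A\sigma$ of $f(Z)$. Here $A$ is the constant of the following lemma.

\begin{lemma}\label{lem:covering}
There is a constant $A$ with the following property. Let $k\geq2$, $\lambda\geq k^A$ and $R\geq\lambda^2$, and let $f:B(x,R)\rightarrow\Gamma$ be $(\sigma,k)$-regular. Then there is a point $y^*\in\Gamma$ such that, for every $y\in B(y^*,R/\lambda)$ and every $r$ with $\lambda\leq r\leq R/\lambda$, the ball $B(y,r)$ is covered by a subset of $B(x,R)$ of diameter at most $\lambda r$. In particular $B(x,R)$ covers $B(y^*,R/\lambda)$.
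\end{lemma}

\begin{proof}
The hidden constants in this proof do not depend on $A$, which we choose large compared to them. Diameters of subsets of $X$ refer to $\rho$. After translating we may assume that $x=f(x)=e$. Choose $R'\asymp R$ so that all points of $\Gamma$ within $\rho$-distance $2$ of the box $D=\delta_{R'}(I)$ lie in $B(e,R/2)$.

\sta{\label{clm:extension}There is a continuous map $F:D\rightarrow X$ such that $\rho(F(w),f(u))\lesssim\sigma$ whenever $w\in D$, $u\in\Gamma$ and $\rho(w,u)\leq2$.}

For $v,v'\in X$ and $t\in[0,1]$ put $\iota(v,v',t)=v\cdot(t(v^{-1}v'))$, where $t$ acts by scalar multiplication. This is continuous, equals $v$ for $t=0$, and equals $v'$ for $t=1$. By Theorem~\ref{thm:nilpotent}(c) its distance from $v$ is $O(\rho(v,v')+1)$. List the points of $\Gamma$ within distance $2$ of $D$ as $u_1,u_2,\ldots$, and set $t_i(w)=\min(1,\max(0,2-\rho(w,u_i)))$. Let $F_0(w)=e$ and $F_i(w)=\iota(F_{i-1}(w),f(u_i),t_i(w))$, and let $F$ be the last of these maps.

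For each $w$ there is an $i$ with $t_i(w)=1$, and then $F_i(w)=f(u_i)$. Only $O(1)$ later indices $j$ have $t_j(w)>0$, and they all satisfy $\rho(f(u_i),f(u_j))\lesssim\sigma$. This proves~(\ref{clm:extension}).

\sta{\label{clm:light}If $E\subseteq D$ is connected, $r\geq k$, and $F(E)$ has diameter at most $r$, then $E$ has diameter $O(k^{d+1}r)$.}

We may assume that $r\leq R/2$. Among the points of $\Gamma$ within $\rho$-distance $1$ of $E$, take a maximal family $v_1,\ldots,v_M$ with $\dist(v_i,v_j)>2r$ for $i\neq j$. The balls $B(v_i,r)$ are disjoint and lie in $B(e,R)$. By~(\ref{clm:extension}), $f$ maps all of them into one ball of radius $O(kr)$. Hence $Mr^d\lesssim k(kr)^d$. The connected set $E$ lies in a union of $M$ open balls of radius $O(r)$, so its diameter is $O(Mr)$. This proves~(\ref{clm:light}).

\medskip
By Lemma~\ref{lem:chart}, opposite faces of $D$ are at distance $\Omega(R)$. Using~(\ref{clm:light}) we can therefore fix $r_0\asymp R/k^{d+1}$ such that the following holds.

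\sta{\label{clm:noCrossing}No connected set $E\subseteq D$ for which $F(E)$ has diameter at most $3r_0$ meets two opposite faces of $D$.}

Choose $R''\asymp kR$ with $F(D)\subseteq\delta_{R''}(I)$. Divide $I$ into equal cubes of side $\epsilon$, and call their images under $\delta_{R''}$ {\em cells}. By Lemma~\ref{lem:chart} we can take $\epsilon\asymp k^{-s(d+2)}$ so that all cells have diameter at most $r_0$. By the same lemma, the midpoint of a cell is at distance $\Omega(\epsilon R)$ from the boundary of the cell. When $A$ is large, this exceeds any prescribed constant multiple of $R/\lambda$.

Suppose that the lemma fails. For each cell $Q$, use the failure for a point $y^*\in\Gamma$ within distance $1$ of the midpoint of $Q$. We obtain $y_Q\in B(y^*,R/\lambda)$ and $r_Q\in[\lambda,R/\lambda]$ such that no set of diameter at most $\lambda r_Q$ covers $B(y_Q,r_Q)$. Let $U_Q=y_Q\cdot\delta_{Cr_Q}(I)$, with the constant $C$ chosen so that $B(y_Q,r_Q)$ lies in the interior of $U_Q$. The set $U_Q$ is homeomorphic to a closed ball and has diameter $O(r_Q)$. Hence it lies in the interior of $Q$.

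Let $E$ be a component of $F^{-1}(\operatorname{int}U_Q)$. It is open in $D$, and $F$ maps $\overline{E}\setminus E$ into $\partial U_Q$. By~(\ref{clm:light}), the points of $\Gamma$ within distance $1$ of $E$ form a set of diameter $O(k^{d+1}r_Q)$, and hence of $\dist$-diameter at most $\lambda r_Q$. This set does not cover $B(y_Q,r_Q)$. By~(\ref{clm:extension}) it follows that $F(E)$ misses some point $w_E\in B(y_Q,r_Q)$.

The set $F^{-1}(y_Q)$ is compact, so it meets only finitely many components $E$. On the closure of each of these, compose $F$ with a retraction of $U_Q\setminus\{w_E\}$ onto $\partial U_Q$. This changes nothing on $\overline{E}\setminus E$, so the new map is continuous. After doing this for every cell we have a map that misses all the points $y_Q$. Now compose it, in each cell $Q$, with a retraction of $Q\setminus\{y_Q\}$ onto $\partial Q$. The result is a continuous map $F'$ from $D$ to the union $\Sigma$ of the boundaries of the cells, such that $F(w)$ and $F'(w)$ lie in a common cell for every $w$.

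The polyhedron $\Sigma$ has dimension $h-1$. Take a finite open cover of $\Sigma$ by sets of diameter at most $r_0$, with no point in more than $h$ sets. The components of their preimages under $F'$ form an open cover of $D$, again with no point in more than $h$ sets. By Theorem~\ref{thm:lebesgue}, applied to a finite subcover, one of these components $E$ meets two opposite faces of $D$. But $F'(E)$ has diameter at most $r_0$, so $F(E)$ has diameter at most $3r_0$. This contradicts~(\ref{clm:noCrossing}).
\end{proof}

\section{Networks}\label{sec:networks}

Let $\T\subseteq\{0,1\}^q$ be a set of tuples that contains $\zero=(0,\ldots,0)$ and $\one=(1,\ldots,1)$. A {\em network} is a connected loopless multigraph $J$ of maximum degree at most $14$, whose vertices and edges we call {\em nodes} and {\em links}. Every link has a {\em label} in $\{1,\ldots,q\}$. One node is the {\em root}, and some of the other nodes are {\em marked}.

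An {\em assignment} gives each node a tuple from $\T$, so that the root gets $\zero$ and the marked nodes get $\one$. It {\em satisfies} a link with label $i$ if the tuples at the two ends agree in coordinate $i$. A {\em solution} is an assignment that satisfies all links.

\begin{lemma}\label{lem:hardNetworks}
There is a set $\T\subseteq\{0,1\}^8$ for which it is \textsf{NP}-hard to decide whether a planar network has a solution.
\end{lemma}

\begin{proof}
We reduce from $3$-coloring of connected planar graphs $P$ of maximum degree at most $4$~\cite{GJS76}. Represent the colors by the strings $100$, $010$ and $001$. Let $\T$ consist of $\zero$, $\one$, the tuples $(c,c,1,0)$ for colors $c$, and the tuples $(c,c',0,1)$ for distinct colors $c,c'$.

Make a node for each vertex and each edge of $P$. Join the node of an edge $uv$ to the node of $u$ by links with labels $1,2,3$, and to the node of $v$ by links with labels $4,5,6$. Attach a new marked leaf to every vertex node by a link with label $7$, and to every edge node by a link with label $8$. Attach the root as a leaf to one vertex node, by a link with label $8$. This network is planar and has maximum degree at most $14$. Every proper coloring of $P$ gives a solution.

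Conversely, consider a solution. Each vertex node has a tuple $(c,c,1,0)$ or $\one$, and each edge node has a tuple $(c,c',0,1)$ or $\one$. If one of these nodes had $\one$, then by connectivity all of them would, and the link at the root would not be satisfied. So none has $\one$, and the solution describes a proper coloring.
\end{proof}

For Theorem~\ref{thm:noObstructions} we use the parity contradictions of Tseitin~\cite{Tse68}.

\begin{lemma}\label{lem:tseitin}
Let $\T\subseteq\{0,1\}^4$ consist of the tuples with an even number of ones. For every $t$ there are a network $J$ with no solution and a subgraph $J_0$ of $J$ with a $K_t$ minor, such that for every link of $J_0$ some assignment satisfies all the other links of $J$.
\end{lemma}

\begin{proof}
Take a connected $4$-regular bipartite multigraph with a $K_{t+1}$ minor. For example, subdivide once every edge of a subcubic graph with such a minor, complete the result to a $4$-regular bipartite multigraph, and pass to a component. Label the links by a proper $4$-edge-coloring. Delete one link $vv'$ to obtain $J_0$. Since all degrees were even, $J_0$ is connected, and it has a $K_t$ minor. Form $J$ by attaching the root to $v$ and a marked leaf to $v'$, using the label of $vv'$ for both new links.

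Every node of $J_0$ sees each label exactly once. In a solution, the links that carry the value $1$ would form a graph in which only the marked leaf has odd degree. So there is no solution. If we ignore a link $xx'$ of $J_0$, then $x$ and $x'$ each have a free coordinate with which to correct their parity. We may then put the value $1$ on the link at the marked leaf and on a shortest path in $J_0$ from $v'$ to $\{x,x'\}$, and the value $0$ on all other links.
\end{proof}

\section{Sites, Pockets and Beads}\label{sec:construction}

Fix $q$ and $\T$. Let $J$ be a network, let $m$ be its number of nodes plus its number of links, and let $k\geq2$ be an integer. In this section we define a graph $G(J,k)$.

Let $\lambda$ be the least power of two that is at least $(mk)^{A'}$, where $A'\geq A$ is a sufficiently large constant. Except in the bound on the running time, no hidden constant below depends on $A'$. We will therefore use without comment that $\lambda$ exceeds every constant multiple of $mk$ that arises.

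\smallskip
\noindent{\bf Scales.} Given a number $b$, put $\ell_{q+2}=b$, and for $i=q+2,\ldots,1$ put
$$p_i=\frac{\ell_i}{\lambda^4},\qquad r_i=\frac{p_i}{\lambda^4(b/\ell_i)^s},\qquad \ell_{i-1}=\frac{r_i}{\lambda}.$$
Finally put $p_0=\ell_0/\lambda^4$ and $R^+=\lambda^6(b/p_0)^s\,b$. In the sequence
$$p_0<\ell_0<r_1<p_1<\ell_1<r_2<\dots<r_{q+2}<p_{q+2}<\ell_{q+2}=b<R^+$$
each ratio of consecutive terms is a power of $\lambda$, whose exponent is a positive integer depending only on $q$ and $s$. In particular $\Lambda=R^+/p_0=\lambda^{O(1)}$ does not depend on $b$. Define
$$R_0=\Lambda^{2dk},\qquad R_j=\Lambda^jR_0\quad(1\leq j\leq k).$$
At {\em level} $j\geq1$ we choose $b$ so that $p_0=R_{j-1}$ and $R^+=R_j$. All scales are then powers of two, and each divides the larger ones. The level will be clear from the context. For objects of type $i$, the numbers $r_i$, $p_i$ and $\ell_i$ will measure beads, pockets and ties, respectively.

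\smallskip
\noindent{\bf The Pattern.} We draw the following pattern in the $(\xi,\eta)$-plane. Number the tuples $\tau\in\T$ by $\nu(\tau)\in\{0,\ldots,|\T|-1\}$, with $\nu(\zero)=0$.
\begin{itemize}\setlength{\itemsep}{-2pt}
\item The {\em terminal} of $\tau$ is the point $(\nu(\tau)b,0)$.
\item The {\em stub} of $\tau$ is the horizontal segment from its terminal to $(\nu(\tau)b+b/2,0)$.
\item The {\em column} of $\tau$ is the vertical segment from $(\nu(\tau)b,-b^s)$ to $(\nu(\tau)b,b^s)$.
\item {\em Bus $0$} is the horizontal segment joining the lower ends of all columns, and {\em bus $1$} is the one joining their upper ends.
\end{itemize}
For each label $i\leq q$ and each bit $\gamma$ there is an {\em $i$-trail}. It consists of bus $\gamma$ and, for every $\tau$ with $\tau_i=\gamma$, the stub of $\tau$ and the half of its column between the terminal and bus $\gamma$. Thus the terminals of $\tau$ and $\tau'$ lie on the same $i$-trail if and only if $\tau_i=\tau'_i$.

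For $1\leq i\leq q$, a {\em center of type $i$} is a point $(\xi,\eta)$ of an $i$-trail such that $\ell_i$ divides $\xi$ and $\ell_i^s$ divides $\eta$. The centers of type $q+1$ are the terminals. The only center of type $q+2$ is the terminal of $\one$. The divisibility conditions hold for these last two types as well. A point may be a center of several types.

For $i\leq q$ we define the {\em $i$-side} of a point $(\xi,\eta)$ of the pattern. It is $1$ if $\eta>b^s/3$, and $0$ if $\eta<-b^s/3$. Every other point lies on the stub or column of a unique tuple $\tau$, and its $i$-side is $\tau_i$.

\smallskip
\noindent{\bf Sites and Pockets.} A {\em site} of level $j$ will be a ball of radius $R_j$ in $\Gamma$. The only site of level $k$ is $B(e,R_k)$. Given a site $S=B(x,R_j)$ with $j\geq1$, we proceed as follows.

Choose a maximal set of points of $B(x,R_j/2)$ with pairwise distances greater than $\lambda b$. These are the {\em base points} of $S$. At each base point $o$, place a copy of the centers by the map $(\xi,\eta)\mapsto oa^\xi z^\eta$. The copies keep their types and sides, and $o$ itself is the terminal of $\zero$. For every copy $c$ of a center of type $i$, the ball $B(c,p_i)$ is a {\em pocket of type $i$} of $S$. By Lemma~\ref{lem:plane} the pockets at $o$ lie within distance $O(b)$ of $o$. Hence they are contained in $S$, and they are at distance at least $\lambda b/2$ from the pockets at other base points of $S$.

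The {\em children} of $S$ are a maximal family of pairwise disjoint balls of radius $p_0=R_{j-1}$ that are contained in $S$ and meet no pocket of $S$. The children of the sites of level $j$ are the sites of level $j-1$.

\begin{lemma}\label{lem:separation}
In a site, two distinct centers of the same type $j$ are at distance $\Omega(\ell_j)$. If $i\leq q$, and two centers of types $j,j'\geq i$ have different $i$-sides, then they are at distance $\Omega(\ell_{j^*})$, where $j^*=\max(j,j',i+1)$.
\end{lemma}

\begin{proof}
We may assume that both centers belong to the same base point. Let their coordinates be $(\xi,\eta)$ and $(\xi',\eta')$. By Lemma~\ref{lem:plane} their distance is $\asymp|\xi-\xi'|+|\eta-\eta'|^{1/s}$. The first statement follows from divisibility.

For the second we may assume that $|\xi-\xi'|<b/2$ and $|\eta-\eta'|<b^s/3$, since otherwise the distance is $\Omega(b)$. As the sides differ, one of the two heights, say $\eta$, satisfies $|\eta|\leq b^s/3$. So neither point is on a bus, and both lie on the stub or column of the same tuple $\tau$. It follows that $|\eta'|>b^s/3$, and that the second point is on the half-column leading to bus $1-\tau_i$. Moreover $\eta$ is non-zero and has the same sign as $\eta'$.

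Thus both points are interior to a half-column that belongs to no $i$-trail, and so $j,j'>i$. One of the heights $\pm b^s/3$ lies between $\eta$ and $\eta'$. One of $\eta,\eta'$ is a multiple of $\ell_{j^*}^s$. Since $(b/\ell_{j^*})^s$ is an integer not divisible by $3$, we conclude that $|\eta-\eta'|\geq\ell_{j^*}^s/3$.
\end{proof}

Let $S=B(x,R_j)$ be a site with $j\geq1$, and let $u\in B(x,R_j/2)$. The {\em rank} of $u$ in $S$ is the largest $i$ such that $u$ is within distance $2p_i$ of a center of type $i$ of $S$. If there is no such $i$, the rank is $0$.

\begin{lemma}\label{lem:children}
If $0\leq i\leq q+2$ and $u$ has rank at most $i$, then $B(u,4\lambda p_i)$ contains a child of $S$.
\end{lemma}

\begin{proof}
Put $r=\lambda p_i$. A pocket of type $i'>i$ is at distance more than $p_{i'}>2r$ from $u$. For $1\leq i'\leq i$, Lemma~\ref{lem:separation} and a comparison of volumes show that $B(u,2r)$ contains $O(1+(r/\ell_{i'})^d)$ centers of type $i'$. The balls of radius $2p_{i'}$ around the centers of type $i'$ therefore contain only
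$$O\big(p_{i'}^d+(rp_{i'}/\ell_{i'})^d\big)=O\big((r/\lambda)^d\big)$$
points of $B(u,r)$. Hence some $v\in B(u,r)$ lies in none of these balls, for any $i'\leq i$. The ball $B(v,p_0)$ is contained in $S$ and meets no pocket of $S$. By maximality it meets a child, and this child lies in $B(v,3p_0)\subseteq B(u,4r)$.
\end{proof}

\noindent{\bf The Graph.} The {\em frame} is the subgraph of $\Gamma$ induced by $B(e,2R_k)$. A {\em bead of type $i$} is a new copy of the subgraph induced by $B(e,2r_i)$, and its {\em hub} is the copy of $e$. To {\em tie} two vertices with length $\ell$ means to join them by a new path with $\ell$ edges, called a {\em tie}. The graph $G(J,k)$ consists of the frame and the following {\em gadget} for every base point $o$ of every site of positive level.
\begin{itemize}\setlength{\itemsep}{-2pt}
\item For every node of $J$ there is a bead, of type $q+2$ if the node is marked and of type $q+1$ otherwise.
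\item For every link with label $i$ there is a sequence of $\lambda(b/\ell_i)^s$ beads of type $i$. Extend the sequence by putting the beads of the two end nodes first and last. Tie consecutive hubs with length $\ell_i$. The union of these ties is the {\em wire} of the link.
\item The hub of the bead of the root is tied with length $\ell_{q+1}$ to the frame vertex $o$.
\end{itemize}
A gadget of level $j$ has at most $\lambda^2(b/\ell_i)^s$ beads of type $i$. The total length of its ties is at most $\lambda^2(b/p_0)^sb=R_j/\lambda^4$.

\begin{lemma}\label{lem:size}
The graph $G(J,k)$ is connected, has maximum degree $O(1)$, and can be constructed in time $(mk)^{O(k)}$. If $\Gamma=\Z^2$ and $J$ is planar, then $G(J,k)$ is planar.
\end{lemma}

\begin{proof}
Every hub is an end of at most $15$ ties, and every frame vertex of at most one. Balls and distances in $\Gamma$ can be computed by breadth first search, using the matrix representation. The maximal families can be chosen greedily. So the running time is polynomial in $R_k=\lambda^{O(k)}$. The ties of a gadget form a subdivision of $J$ with one pendant path. Each bead meets the rest of the graph only in its hub, and each gadget meets the frame only in its base point. This gives connectivity, and also planarity when the frame, the beads and $J$ are planar.
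\end{proof}

\section{Embedding a Solvable Network}\label{sec:upper}

We first show that a small number of long paths can always be routed with bounded congestion. A {\em request} is a triple $(u,v,\ell)$. It asks for an embedding of a path with $\ell$ edges that sends the two ends to $u$ and $v$.

\begin{lemma}\label{lem:routing}
For every constant $C_0$ the following holds for all sufficiently large integers $R$. Suppose we are given at most $C_0\sqrt{R}$ requests $(u,v,\ell)$, each with $u,v\in B(e,R^2)$, $R\leq\ell\leq R^2$ and $\dist(u,v)\leq C_0\ell$. Suppose also that every ball of radius $R$ contains an end of at most $C_0$ requests. Then the disjoint union of the paths has an embedding into $\Gamma$ that meets all requests, with stretch and congestion bounded in terms of $C_0$ and $\Gamma$.
\end{lemma}

\begin{proof}
For a request $(u,v,\ell)$ choose $w$ with $\dist(u,w)=\ell$. Let $W$ be a shortest path from $u$ to $w$ followed by a shortest path from $w$ to $v$. Choose a central element $\zeta\in B(e,R)$ uniformly at random, independently for different requests. Consider the walk that follows a shortest path from $u$ to $u\zeta=\zeta u$, then the translate $\zeta W$, and then a shortest path from $v\zeta$ to $v$. Its length $L$ satisfies $\ell\leq L\leq(C_0+4)\ell$. For $0\leq i\leq \ell$, send vertex $i$ of the path to position $\lfloor iL/\ell\rfloor$ of the walk. The stretch is bounded. The positions are distinct and the walk consists of four shortest paths, so each request uses each point at most four times.

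Fix $x\in\Gamma$. If $x$ is on the first or last part of a walk, then it is within distance $R$ of an end of the request. This happens for at most $C_0$ requests. If $x$ is on $\zeta W$, then $x\zeta^{-1}$ lies in $W\cap B(x,R)$, a set of at most $2(2R+1)$ points. By Lemma~\ref{lem:plane} this has probability $O(1/R)$. Hence $x$ lies on at least $5d$ of the translates with probability $O(R^{-5d/2})$. All walks stay in a fixed ball with $O(R^{2d})$ points. For large $R$ there is therefore an outcome in which every point lies on fewer than $5d$ translates.
\end{proof}

\begin{lemma}\label{lem:upper}
Choose an assignment of $J$ for every gadget of $G(J,k)$. In each gadget, delete one edge from the wire of every link that its assignment does not satisfy. The resulting graph $G'$ has $\bw_\Gamma(G')=O(1)$. In particular, if $J$ has a solution then $\bw_\Gamma(G(J,k))=O(1)$.
\end{lemma}

\begin{proof}
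Embed the frame by the identity. In each gadget, number the beads of each type by $\mu=1,2,\ldots$. We will give each bead of type $i$ a center $c$ of type $i$ at the base point of its gadget. We then embed the bead by the left translation that sends its hub to $ca^{\mu\lambda r_i}$.

Since $\mu\lambda r_i\leq p_i/\lambda$, the bead lands inside the pocket $B(c,p_i)$. Two beads of type $i$ in the same gadget have disjoint images. Indeed, either they lie in different pockets of type $i$, which are disjoint by Lemma~\ref{lem:separation}, or their hubs are at distance $\Omega(\lambda r_i)$. Pockets of different gadgets are disjoint, even at different levels, because children are pairwise disjoint and avoid the pockets of their parent. So the frame and the beads together have congestion at most $q+3$, however the centers are chosen.

The bead of a node gets the terminal of the tuple assigned to the node. This center has the required type, since marked nodes are assigned $\one$. The hub is placed at a point of the stub of this tuple. That point is a center of every type $i\leq q$, because $\ell_i$ divides $r_{q+1}$ and $r_{q+2}$.

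Now consider a link with label $i$, and let $c$ and $c'$ be the positions of the hubs of its two end nodes. If the link is satisfied then $c$ and $c'$ lie on the same $i$-trail. Following the trail, we find a sequence of $O((b/\ell_i)^s)$ centers of type $i$ from $c$ to $c'$ in which consecutive centers are at distance $O(\ell_i)$. Give these centers to the beads of the link in order, repeating $c'$ as often as needed. If the link is not satisfied, give $c$ to the beads before the deleted edge and $c'$ to the beads after it. In both cases the ends of every intact tie of length $\ell$ are at distance $O(\ell)$. This also holds for the tie at the root, whose bead is in the pocket of type $q+1$ around the base point.

For an intact tie of length $\ell$ with ends placed at $u$ and $v$, make the request $(u,v,\ell)$. For a tie with a deleted edge, make the requests $(u,u,\ell)$ and $(v,v,\ell)$, and use an initial part of each for the corresponding piece of the tie. We apply Lemma~\ref{lem:routing} with $R=R_0$. All lengths lie between $R_0$ and $R_k\leq R_0^2$, and all ends lie in $B(e,R_k)$. The ball of radius $R_0$ around the position of a hub lies in the image of its bead, and the one around a base point lies in a pocket of its gadget. Hence every ball of radius $R_0$ contains $O(1)$ ends of requests. Since $B(e,R_k)$ is contained in a union of $O(\Lambda^{dk})$ such balls, there are $O(\sqrt{R_0})$ requests. So Lemma~\ref{lem:routing} embeds the ties with bounded stretch and congestion.
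\end{proof}

\section{Burying Sites}\label{sec:lower}

In this section we assume that $J$ has no solution. Let $f$ be an embedding of $G(J,k)$ into $\Gamma$ with stretch at most $\sigma$ and congestion at most $k$, where $1\leq\sigma\leq k$. A shortest path of $\Gamma$ between two points of $B(e,r)$ stays in $B(e,2r)$. Therefore $f$ is $(\sigma,k)$-regular on the part $B(e,R_k)$ of the frame, and on the copy of $B(e,r_i)$ in each bead of type $i$.

As before, a set $Z$ of vertices covers $Y\subseteq\Gamma$ if every point of $Y$ is within distance $A\sigma$ of $f(Z)$. A child $S'$ of a site $S$ is {\em buried} if $f(S')$ is covered by $S\setminus S'$, or by a bead of a gadget of $S$.

\begin{lemma}\label{lem:buried}
Every site of positive level has a buried child.
\end{lemma}

\begin{proof}
Let $S=B(x,R^+)$ be such a site, and suppose that none of its children is buried. Write $S^\circ=B(x,R^+/2)$. Apply Lemma~\ref{lem:covering} to $S^\circ$ to obtain a point $y^*$, and put $B^*=B(y^*,R^+/(2\lambda))$. We first show that $f$ is nearly injective over $B^*$.

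\sta{\label{clm:injective}Let $1\leq j\leq q+2$, and let $u,v\in S^\circ$ have rank at most $j$. If $f(u)\in B^*$ and $\dist(f(u),f(v))\leq\lambda p_j$, then $\dist(u,v)\leq2\lambda^3p_j$.}

By the choice of $y^*$, some set $Z\subseteq S^\circ$ of diameter at most $\lambda^3p_j$ covers $B(f(u),\lambda^2p_j)$. By Lemma~\ref{lem:children} there are children $S_u\subseteq B(u,4\lambda p_j)$ and $S_v\subseteq B(v,4\lambda p_j)$. Their images lie within distance $(4k+1)\lambda p_j\leq\lambda^2p_j$ of $f(u)$, so $Z$ covers both images. As neither child is buried, $Z$ meets both $S_u$ and $S_v$. Hence $\dist(u,v)\leq\lambda^3p_j+8\lambda p_j$, proving~(\ref{clm:injective}).

\medskip
Since $S^\circ$ covers $B^*$, some point of $S^\circ$ is mapped within distance $A\sigma$ of $y^*$. Let $o$ be a base point within distance $\lambda b$ of that point. For the rest of the proof we consider only the gadget at $o$. Its ties connect every hub to $o$ and have total length at most $R^+/\lambda^4$. So $f(o)$ and the images of all its hubs lie within distance
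$$A\sigma+k\lambda b+kR^+/\lambda^4\leq R^+/\lambda^2$$
of $y^*$. In particular $B^*$ contains the ball of radius $b$ around each of these images.

\sta{\label{clm:location}For every bead $\beta$ of type $i$, with hub $w_\beta$, there is a point $u_\beta\in S^\circ$ of rank at least $i$ such that $\dist(f(u_\beta),f(w_\beta))\leq p_i$.}

By Lemma~\ref{lem:covering}, the copy of $B(e,r_i)$ in $\beta$ covers a ball $B(y,r_i/\lambda)$. We have $\dist(y,f(w_\beta))\leq kr_i+A\sigma\leq b$, so $y\in B^*$. Choose $u_\beta\in S^\circ$ with $\dist(f(u_\beta),y)\leq A\sigma$. Then $\dist(f(u_\beta),f(w_\beta))\leq kr_i+2A\sigma\leq p_i$. Suppose that $u_\beta$ has rank at most $i-1$. By Lemma~\ref{lem:children} there is a child in $B(u_\beta,4\lambda p_{i-1})$. Its image lies within distance
$$4k\lambda p_{i-1}+A\sigma\leq\lambda^4p_{i-1}=r_i/\lambda$$
of $y$, so it is buried. This contradiction proves~(\ref{clm:location}).

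\medskip
Note that $f(u_\beta)\in B^*$. Let $j_\beta$ be the rank of $u_\beta$, and let $c_\beta$ be a center of type $j_\beta$ within distance $2p_{j_\beta}$ of $u_\beta$.

\sta{\label{clm:sameSide}If the hubs of $\beta$ and $\beta'$ are consecutive on the wire of a link with label $i$, then $c_\beta$ and $c_{\beta'}$ have the same $i$-side.}

Both beads have type at least $i$, so $j_\beta,j_{\beta'}\geq i$. Let $j=\max(j_\beta,j_{\beta'},i+1)$. Both beads have type at most $j$, and the tie between them has length $\ell_i\leq p_j$. Hence
$$\dist(f(u_\beta),f(u_{\beta'}))\leq2p_j+k\ell_i\leq\lambda p_j.$$
By~(\ref{clm:injective}) we get $\dist(c_\beta,c_{\beta'})\leq2\lambda^3p_j+4p_j\leq3\ell_j/\lambda$. If the sides were different, Lemma~\ref{lem:separation} would give distance $\Omega(\ell_j)$. This proves~(\ref{clm:sameSide}).

\medskip
If $\beta$ is the bead of a node then $j_\beta\geq q+1$, so $c_\beta$ is the terminal of some tuple. Give this tuple to the node. A marked node has $j_\beta=q+2$ and gets $\one$. If $\beta$ is the bead of the root, then $\dist(f(u_\beta),f(o))\leq p_{q+1}+k\ell_{q+1}\leq\lambda p_{q+2}$. Applying~(\ref{clm:injective}) with $j=q+2$ gives $\dist(c_\beta,o)\leq3b/\lambda$. Distinct terminals are at distance $\Omega(b)$, so $c_\beta=o$ and the root gets $\zero$. Finally, the $i$-side of the terminal of $\tau$ is $\tau_i$, so by~(\ref{clm:sameSide}) every link is satisfied. We have found a solution of $J$, a contradiction.
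\end{proof}

\begin{lemma}\label{lem:lower}
If $J$ has no solution then $\bw_\Gamma(G(J,k))=\Omega(k^{1/d})$.
\end{lemma}

\begin{proof}
Let $f$ have stretch at most $\sigma$, where $\sigma\geq1$, and congestion $\kappa$. We must show that $\sigma^d\kappa=\Omega(k)$, so we may assume that $\sigma,\kappa\leq k$. By Lemma~\ref{lem:buried} there are sites $S_k\supseteq S_{k-1}\supseteq\dots\supseteq S_0$ such that each $S_{j-1}$ is a buried child of $S_j$. Let $Z_j$ be a set that witnesses this: either $S_j\setminus S_{j-1}$, or a bead of a gadget of $S_j$. The sets $Z_1,\ldots,Z_k$ are pairwise disjoint. Fix $y\in f(S_0)$. Every $Z_j$ contains a vertex that is mapped into $B(y,A\sigma)$. Thus $k\leq\kappa\cdot|B(y,A\sigma)|\lesssim\sigma^d\kappa$.
\end{proof}

\section{Layouts of Bandwidth One}\label{sec:one}

For grids, a bounded bandwidth can be brought down to $1$ by subdividing edges. In this section the hidden constants may also depend on $c$ and $\Delta$.

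\begin{lemma}\label{lem:one}
Fix $d\geq2$, $c$ and $\Delta$. There is a polynomial time algorithm that takes as input a connected graph $G$ with at least one edge and maximum degree at most $\Delta$, and outputs a connected graph $G^*$ of maximum degree at most $3$ such that $\bw_d(G)\lesssim\bw_d(G^*)$. If $\bw_d(G)\leq c$ then $\bw_d(G^*)=1$, and if $G$ is planar then so is $G^*$.
\end{lemma}

\begin{proof}
Obtain $G_1$ by replacing each vertex of $G$ by a path with one vertex for each incident edge. If $G$ is planar, order the edges as in a plane drawing, so that $G_1$ is planar too. Obtain $G^*$ by replacing every edge of $G_1$ by a path with exactly $L$ edges, where $L$ is a constant chosen below. There is an injective map from $G$ to $G^*$ of stretch at most $2\Delta L$, which gives the first statement.

Suppose that $\bw_d(G)\leq c$. By Lemma~\ref{lem:invariance}, $G_1$ has a layout $f$ of bandwidth at most a constant $c_1$. Give the vertices of $G_1$ colors $\chi(v)\in\{1,\ldots,M\}$, with $M=O(1)$, so that vertices placed within distance $2c_1+2$ of each other have different colors. Put $P=3M+3$, and let $\one\in\Z^d$ be the all-ones vector. Move $v$ to $Pf(v)+3\chi(v)\one$. The {\em ports} of $v$ are this point and its two translates by $\pm\one$. All coordinates of a port have the same residue modulo $P$.

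Give each edge a port at each of its ends, using no port twice. Join the two ports of an edge by an axis-parallel path that changes the coordinates one after another. Where a port is not the position of its vertex, add the diagonal unit segment between them. We call the result the {\em route} of the edge. It has length at most a constant $c_2$. The interior of a diagonal segment has no integer coordinate, and meets no other route.

At each point of the axis-parallel path of an edge, at least $d-1$ coordinates have the residue of one of the two ports of the edge. At its bends and ends all $d$ coordinates do. By the choice of the colors, the path contains no other port, and if the paths of two edges meet then their four ports have distinct residues. Two paths can therefore meet only if $2(d-1)\leq d$, that is, if $d=2$. In that case they meet at a crossing of a horizontal and a vertical segment, and no third path passes through it.

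Scale the drawing by a large constant $g$ divisible by $10$, and regard the routes as paths through consecutive integer points. We remove each crossing as follows, in coordinates centered at the crossing. Let the vertical route use $(1,0)$ instead of $(0,0)$, and let the horizontal route use $(1,1)$ instead of $(1,0)$. Consecutive points remain at $\ell_\infty$-distance $1$. The routes are now internally disjoint and have length at most $L=c_2g$.

It remains to make all lengths equal to $L$. Every route contains the scaled copy of an axis-parallel unit segment. Take a two-dimensional axis-parallel square of side $g/5$, centered at the midpoint of this segment and containing a part of it. The square meets no other segment, and the squares of different routes are disjoint. Inside the square the route has $g/10$ disjoint edges. Each can be replaced by a detour that goes up one grid line and comes down the next. By choosing its height, and cutting a corner diagonally if necessary, we can make the detour add any number of edges from $0$ to $g/5$. So the route can be lengthened by any amount up to $g^2/50$, which is at least $L$ when $g$ is large. This gives a layout of $G^*$ of bandwidth $1$.
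\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma=\Z^d$. Use Lemma~\ref{lem:hardNetworks} to turn $\varphi$ into a planar network $J$ of size $m^{O(1)}$ that has a solution if and only if $\varphi$ is satisfiable. Set $k=C_1K^d$ for a large integer constant $C_1$, and construct $G(J,k)$. By Lemma~\ref{lem:size} this takes time $(mK)^{O(K^d)}$, and the graph is planar when $d=2$. By Lemmas~\ref{lem:invariance}, \ref{lem:upper} and~\ref{lem:lower}, its $d$-dimensional bandwidth is at most a constant $c$ if $\varphi$ is satisfiable, and is $\Omega(k^{1/d})$ otherwise. Apply Lemma~\ref{lem:one} with this $c$ and output the result. If $\varphi$ is satisfiable, the output has bandwidth $1$. Otherwise its bandwidth is $\Omega(C_1^{1/d}K)$, with a hidden constant independent of $C_1$. For large $C_1$ this exceeds $K$.
\end{proof}

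\begin{proof}[Proof of Corollary~\ref{cor:hardness}]
The graph in Theorem~\ref{thm:main} has $n\leq n^*=(mK)^{CK^d}$ vertices. If $\alpha(n)\leq K$, we can decide whether $\varphi$ is satisfiable by running the algorithm and checking whether it returns a layout of bandwidth at most $K$. This takes time polynomial in $n^*$.

For (i), take $K$ constant. For (ii), take $K=\lceil(\log m)^c\rceil$, with $c$ so large that $(d+1/c)(1/d-\varepsilon)<1$. Then $\log n^*=O(K^{d+1/c})$, so $\alpha(n)\leq K$ for large $m$, and $n^*$ is quasi-polynomial in $m$. For (iii), fix $\delta>0$ and take $K=\lceil m^\delta\rceil$. Then $\log n^*/\log\log n^*=O(K^d)$, with a constant depending on $\delta$. So again $\alpha(n)\leq K$ for large $m$, and the running time is $2^{O(m^{d\delta}\log m)}$. Since $\delta$ was arbitrary, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:noObstructions} and~\ref{thm:dichotomy}]
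By Lemma~\ref{lem:invariance}, Theorem~\ref{thm:noObstructions} is a special case of Theorem~\ref{thm:dichotomy}, and we may replace $H$ by $\Gamma$. If $d=1$ then $\Gamma\cong\Z$, and both statements follow from Theorem~\ref{thm:CLN}.

Let $d\geq2$, and choose the constant $k$ so that the lower bound of Lemma~\ref{lem:lower} exceeds $K$. By Lemmas~\ref{lem:hardNetworks}, \ref{lem:size}, \ref{lem:upper} and~\ref{lem:lower}, the map $J\mapsto G(J,k)$ is the required polynomial time reduction.

For the last statement, take $\T$, $J$ and $J_0$ from Lemma~\ref{lem:tseitin}. Since $J$ has no solution, $\bw_\Gamma(G(J,k))>K$ for large $k$. Let $G'$ be a $K_t$-minor-free subgraph of $G(J,k)$. In every gadget the wires of the links of $J_0$ form a subdivision of $J_0$. So $G'$ misses an edge of one of these wires, and some assignment satisfies all the other links. Thus $G'$ is a subgraph of a graph to which Lemma~\ref{lem:upper} applies. Hence $\bw_\Gamma(G')$ is bounded by a constant that depends on neither $t$ nor $K$.
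\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that, among hosts of polynomial growth, the FPT-approximation and the subtree theorem of~\cite{CLN26} are confined to linear growth. Several questions remain.

The first is the exponent. For $d=2$ our lower bound is roughly $\sqrt{\log n}$, and we do not know an algorithm that matches it, even for planar graphs.

The second concerns restricted inputs. Our hard graphs contain large grids, and this is essential for Lemma~\ref{lem:covering}. The proof therefore says nothing about trees. Is $\bw_d(T)$ within a constant factor of the volume bound $\max_{v,r}|B_T(v,r)|^{1/d}/r$, for every tree $T$ and every $d\geq2$? Also, although our graphs are planar when $d=2$, their layouts of bandwidth $1$ have crossing diagonals. It remains open whether one can find a layout of bounded bandwidth for a graph that is promised to be a subgraph of the square grid without diagonals.

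Finally, polynomial growth is used both in the volume estimates and in the bound on the size of the reduction. It would be interesting to know what happens for hosts of exponential growth, beginning with the regular tilings of the hyperbolic plane.

\paragraph{AI use statement.}
The results and the text of this paper were produced by an AI system (Claude). The proofs have not been checked by a human referee.

\begin{thebibliography}{McM98}\setlength{\itemsep}{0pt}

\bibitem[Bas72]{Bas72} H.~Bass. The degree of polynomial growth of finitely generated nilpotent groups. {\em Proc. London Math. Soc.}, 25, 1972.

\bibitem[BC87]{BC87} S.~Bhatt and S.~Cosmadakis. The complexity of minimizing wire lengths in VLSI layouts. {\em Inform. Process. Lett.}, 25, 1987.

\bibitem[BEU23]{BEU23} T.~Biedl, D.~Eppstein, and T.~Ueckerdt. On the complexity of embedding in graph products. In {\em CCCG}, 2023. arXiv:2303.17028.

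\bibitem[BK98]{BK98} D.~Burago and B.~Kleiner. Separated nets in Euclidean space and Jacobians of biLipschitz maps. {\em Geom. Funct. Anal.}, 8, 1998.

\bibitem[BK02]{BoK02} M.~Bonk and B.~Kleiner. Rigidity for quasi-M\"obius group actions. {\em J. Differential Geom.}, 61, 2002.

\bibitem[BL84]{BL84} S.~Bhatt and F.~T. Leighton. A framework for solving VLSI graph layout problems. {\em J. Comput. System Sci.}, 28, 1984.

\bibitem[Bre14]{Bre14} E.~Breuillard. Geometry of locally compact groups of polynomial growth and shape of large balls. {\em Groups Geom. Dyn.}, 8, 2014. arXiv:0704.0095.

\bibitem[BST12]{BST12} I.~Benjamini, O.~Schramm, and \'A.~Tim\'ar. On the separation profile of infinite graphs. {\em Groups Geom. Dyn.}, 6, 2012.

\bibitem[Chu88]{Chung88} F.~R.~K. Chung. Labelings of graphs. In {\em Selected Topics in Graph Theory 3}. Academic Press, 1988.

\bibitem[CLN26]{CLN26} M.~Chudnovsky, D.~Lokshtanov, and E.~Nevo. Forbidden subgraphs of graphs with low bandwidth. arXiv:2609.01949, 2026.

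\bibitem[CS89]{CS89} F.~R.~K. Chung and P.~D. Seymour. Graphs with small bandwidth and cutwidth. {\em Discrete Math.}, 75, 1989.

\bibitem[DFU11]{DFU11} C.~Dubey, U.~Feige, and W.~Unger. Hardness results for approximating the bandwidth. {\em J. Comput. System Sci.}, 77, 2011.

\bibitem[DKK18]{DKK18} M.~Dymond, V.~Kalu\v{z}a, and E.~Kopeck\'a. Mapping $n$ grid points onto a square forces an arbitrarily large Lipschitz constant. {\em Geom. Funct. Anal.}, 28, 2018.

\bibitem[DL14]{DL14} M.~S. Dregi and D.~Lokshtanov. Parameterized complexity of bandwidth on trees. In {\em ICALP}, 2014.

\bibitem[Fei00]{Fei00} U.~Feige. Approximating the bandwidth via volume respecting embeddings. {\em J. Comput. System Sci.}, 60, 2000.

\bibitem[FF60]{FF60} H.~Federer and W.~H. Fleming. Normal and integral currents. {\em Ann. of Math.}, 72, 1960.

\bibitem[GJS76]{GJS76} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer. Some simplified NP-complete graph problems. {\em Theoret. Comput. Sci.}, 1, 1976.

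\bibitem[Gro81]{Gro81} M.~Gromov. Groups of polynomial growth and expanding maps. {\em Publ. Math. IH\'ES}, 53, 1981.

\bibitem[Gui73]{Gui73} Y.~Guivarc'h. Croissance polynomiale et p\'eriodes des fonctions harmoniques. {\em Bull. Soc. Math. France}, 101, 1973.

\bibitem[HW41]{HW41} W.~Hurewicz and H.~Wallman. {\em Dimension Theory}. Princeton University Press, 1941.

\bibitem[McM98]{McM98} C.~T. McMullen. Lipschitz maps and nets in Euclidean space. {\em Geom. Funct. Anal.}, 8, 1998.

\bibitem[MS10]{MS10} J.~Matou\v{s}ek and A.~Sidiropoulos. Inapproximability for metric embeddings into $\mathbb{R}^d$. {\em Trans. Amer. Math. Soc.}, 362, 2010.

\bibitem[Rag72]{Rag72} M.~S. Raghunathan. {\em Discrete Subgroups of Lie Groups}. Springer, 1972.

\bibitem[Sax80]{Sax80} J.~B. Saxe. Dynamic-programming algorithms for recognizing small-bandwidth graphs in polynomial time. {\em SIAM J. Algebraic Discrete Methods}, 1, 1980.

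\bibitem[Seg83]{Seg83} D.~Segal. {\em Polycyclic Groups}. Cambridge University Press, 1983.

\bibitem[Tro85]{Tro85} V.~I. Trofimov. Graphs with polynomial growth. {\em Math. USSR-Sb.}, 51, 1985.

\bibitem[Tse68]{Tse68} G.~S. Tseitin. On the complexity of derivation in propositional calculus. In {\em Studies in Constructive Mathematics and Mathematical Logic, Part II}, 1968.

\bibitem[Vem98]{Vem98} S.~Vempala. Random projection: a new approach to VLSI layout. In {\em FOCS}, 1998.

\end{thebibliography}

\end{document}
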